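\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spa}{span}

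\begin{document}

\title{Strong density of spherical characters via a uniform Jacquet lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group, let $U$ be a closed subgroup exhausted by
compact subgroups, and let $\psi$ be a character of $U$. Aizenbud, Bernstein and
Sayag showed that, if $(G,U)$ is of finite type, the spherical characters of any
Zariski dense collection of irreducible representations span a dense subspace of
the $(U\times U,\psi\times\psi)$-equivariant generalized functions on $G$.

We give a short proof, which does not need the finite type assumption. It has two
ingredients.
\begin{enumerate}
\item At a fixed level, Jacquet's lemma holds uniformly over all irreducible
representations.
\item A Zariski dense collection of irreducible representations separates the
elements of the Hecke algebra.
\end{enumerate}
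\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field of any characteristic, and $G$ is
the group of $F$-points of a connected reductive $F$-group $\bfG$. Representations
of $G$ are smooth and complex, and characters are continuous.

The purpose of this note is to give a simple proof of the density theorem of
Aizenbud, Bernstein and Sayag \cite[Theorem A]{ABS22}. We begin with the notions
that enter its statement. Write $\cH(G)$ for the Hecke algebra of locally constant
compactly supported measures on $G$, and $f\mapsto\check f$ for the anti-involution
induced by inversion. The space $C^{-\infty}(G)$ of generalized functions is the
linear dual of $\cH(G)$, with the weak topology. If a group $U$ acts on a vector
space $V$ and $\psi$ is a character of $U$, put
$$(V^*)^{U,\psi}:=\{l\in V^*\mid l(uv)=\psi(u)l(v)\text{ for all }u\in U,\ v\in V\}.$$

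\begin{definition}
Let $\pi\in\Irr(G)$ be an irreducible representation, with contragredient
$\tilde\pi$. The \emph{spherical character} attached to $l\in\pi^*$ and
$l'\in\tilde\pi^*$ is the generalized function
$$\xi^\pi_{l,l'}(f):=l'(f\cdot l),\qquad\text{where }
f\cdot l=l\circ\pi(\check f)\in\tilde\pi .$$
\end{definition}

We let $G\times G$ act on $\cH(G)$ by $(g,g')f=\delta_{g'}*f*\delta_{g^{-1}}$. If
$l$ is $(U,\psi)$-equivariant and $l'$ is $(U',\psi')$-equivariant, then
$\xi^\pi_{l,l'}$ belongs to
$C^{-\infty}(G)^{U\times U',\psi\times\psi'}:=(\cH(G)^*)^{U\times U',\psi\times\psi'}$.

Let $\fz(G)$ be the Bernstein center and $\Theta(G)$ the variety of its characters.
The center acts on each $\pi\in\Irr(G)$ through a point $\inf(\pi)\in\Theta(G)$.

\begin{definition}
A collection $\Pi\subset\Irr(G)$ is \textbf{rich} if the points $\inf(\pi)$,
$\pi\in\Pi$, are Zariski dense in $\Theta(G)$. A closed subgroup $U<G$ is
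\textbf{exhausted by compact subgroups} if each of its compact subsets lies in a
compact subgroup of $U$.
\end{definition}

\begin{introtheorem}[Density; see \S\ref{sec:dens} below]\label{thm:dens}
Let $U,U'<G$ be closed subgroups exhausted by compact subgroups, and let
$\psi,\psi'$ be characters of $U,U'$. For every rich $\Pi\subset\Irr(G)$, the space
$$\spa\{\xi^\pi_{l,l'}\mid \pi\in\Pi,\ l\in(\pi^*)^{U,\psi},\
l'\in(\tilde\pi^*)^{U',\psi'}\}$$
is dense in $C^{-\infty}(G)^{U\times U',\psi\times\psi'}$.
\end{introtheorem}

The theorem of \cite{ABS22} is the case $(U',\psi')=(U,\psi)$, under the further
assumption that $(G,U)$ is of finite type. This means that
$\dim(\pi^*)^{U,\theta}<\infty$ for all $\pi\in\Irr(G)$ and all characters $\theta$
of $U$. We make no such assumption, so $U$ and $U'$ may be, for example, the
unipotent radicals of any two parabolic subgroups.

We deduce Theorem \ref{thm:dens} from two independent statements. Jacquet's lemma
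says that a vector killed by all equivariant functionals is killed by averaging over
some compact subgroup. The first statement is that this subgroup can be chosen in
advance.

\begin{introtheorem}[See \S\ref{sec:unif} below]\label{thm:unif}
Let $U<G$ be a closed subgroup exhausted by compact subgroups, $\psi$ a character
of $U$, and $K<G$ a compact open subgroup. There is a compact open subgroup
$U_K<U$ such that
$$\int_{U_K}\psi(u)^{-1}\pi(u)v\,du=0$$
for every $\pi\in\Irr(G)$ and every $v\in\pi^K$ on which all of $(\pi^*)^{U,\psi}$
vanishes.
\end{introtheorem}

The second statement is the familiar case $U=U'=\{1\}$ of Theorem \ref{thm:dens}.

\begin{introtheorem}[See \S\ref{sec:sep} below]\label{thm:sep}
If $\Pi\subset\Irr(G)$ is rich and $f\in\cH(G)$ satisfies $\pi(f)=0$ for all
$\pi\in\Pi$, then $f=0$.
\end{introtheorem}

The deduction is short. Suppose that all the spherical characters in Theorem
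\ref{thm:dens} vanish on $f$. Theorem \ref{thm:unif}, applied to $G\times G$, gives
a single two-sided average of $f$ which is killed by every member of $\Pi$. This
average is zero by Theorem \ref{thm:sep}, so every equivariant generalized function
vanishes on $f$.

\subsection{Related works}

\subsubsection{Density of spherical characters}
Density of the spherical characters of all finite length representations was proved,
for pairs of finite type, in \cite{AGS15}. The proof of the strong form in
\cite{ABS22} shows that the coinvariants of $\cH(G)$ form a Cohen--Macaulay module
over $\fz(G)$, and then studies its generic fibers. It uses the Cohen--Macaulay
property of the category of smooth representations (see also \cite{BBK18}), which
rests on second adjointness. It also uses the projectivity of $ind_U^G(\psi)$, which
rests on a finite generation criterion from \cite{AGS15}. For a maximal unipotent
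subgroup, the finite type assumption is then verified by means of \cite{BH03}.

We share with \cite{ABS22} the reduction to a vanishing statement for test functions.
We neither use nor reprove the results just listed.

\subsubsection{Uniformity in Jacquet's lemma}
When $U$ is the unipotent radical of a parabolic subgroup and $\psi=1$, Theorem
\ref{thm:unif} follows from Bernstein's stabilization theorem \cite{BR}. Treating an
induced representation one stratum at a time is the method of the geometric lemma
\cite{BZ77,Cas}; it was applied to Whittaker functionals in \cite{CS80}. The closest
argument we know is that of Glazer, Lapid, Mao and Shusterman \cite{GLMS26}. They
average successively along the Bruhat filtration to obtain a quantitative
stabilization theorem, and the induction in \S\ref{ssec:ind} has the same shape. The
additional point here is a stratification, available for every $U$ as above, on whose
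strata the unramified twist can be removed.

\subsubsection{Other ingredients}
Lemma \ref{lem:flag} is a form of the standard degeneration of norms to seminorms
\cite{Wer04}; see \cite{GR06} for related structure theory of subgroups of $G$. Lemma
\ref{lem:ring} is an elementary case of Rowen's theorem on semiprime rings with a
polynomial identity \cite{Row73}. We prove both lemmas. No novelty is claimed for
Theorem \ref{thm:sep}, which can also be derived from the generic irreducibility of
induced representations.

\section{Jacquet's lemma and the Bernstein center}\label{sec:prel}

This section fixes notation and states the classical results that we use.

\subsection{Averaging operators}
Let $U<G$ be a closed subgroup exhausted by compact subgroups, and let $\psi$ be a
character of $U$. Since $U$ is $\sigma$-compact, it is the union of compact open
subgroups $U_1\subset U_2\subset\cdots$. On a smooth representation $V$ of $U$, put
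$$e_nv:=\int_{U_n}\psi(u)^{-1}uv\,du,$$
where $du$ has total mass $1$. Then $e_me_n=e_m$ for $m\ge n$. Let $V_{U,\psi}$ be
the quotient of $V$ by the span of the vectors $uv-\psi(u)v$. Its dual is
$(V^*)^{U,\psi}$.

\begin{lemma}[Jacquet; cf. \cite{BZ76}]\label{lem:jac}
A vector $v\in V$ maps to zero in $V_{U,\psi}$ if and only if $e_nv=0$ for some $n$,
and hence for all large $n$.
\end{lemma}

\begin{proof}
The operator $e_n$ kills $uw-\psi(u)w$ as soon as $u\in U_n$. Conversely, $v$ and
$e_nv$ have the same image in $V_{U,\psi}$.
\end{proof}

We call such vectors \emph{negligible}.

\subsection{Induced representations}

\begin{notation}
Let $P=\bfP(F)$ be a parabolic subgroup with Levi quotient $M=\bfM(F)$.
\begin{itemize}
\item $M^0$ is the intersection of the kernels of $|\alpha|$, where $\alpha$ runs
over the $F$-rational characters of $\bfM$.
\item $\Lambda:=M/M^0$, written multiplicatively, and $p\mapsto\bar p$ is the map
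$P\to\Lambda$. The group $\Lambda$ is a lattice, so this map is trivial on compact
subgroups. The characters of $\Lambda$ are the unramified characters of $M$.
\item Let $(\rho,V_\rho)$ be a representation of $M$, viewed as a representation of
$P$, and let $\chi$ be a character of $\Lambda$. Then $I_P(\rho,\chi)$ is the space
of functions $\phi:G\to V_\rho$, right invariant under some open subgroup, such that
$\phi(pg)=\chi(\bar p)\rho(p)\phi(g)$. The group $G$ acts by right translation.
\end{itemize}
\end{notation}

The next statement combines Jacquet's subrepresentation theorem with the fact that
only finitely many Bernstein components contain a representation with a nonzero
$K$-fixed vector. See \cite{Ber84} and \cite[Chapter VI]{Ren10}.

\begin{theorem}\label{thm:embed}
For every compact open subgroup $K<G$ there is a finite set of pairs $(P,\rho)$, with
$\rho$ an irreducible cuspidal (hence admissible) representation of the Levi quotient
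of $P$, that has the following property. Every $\pi\in\Irr(G)$ with $\pi^K\ne0$
embeds in $I_P(\rho,\chi)$ for one of these pairs and some $\chi$.
\end{theorem}

\subsection{The Bernstein center}
Let $\cH(G,K)\subset\cH(G)$ be the algebra of bi-$K$-invariant measures, and let
$1_K$ be its unit.

\begin{theorem}[{\cite[\S\S2--3]{Ber84}}]\label{thm:center}
$ $
\begin{enumerate}
\item\label{center:1} $\fz(G)$ is the algebra of regular functions on $\Theta(G)$. In
particular, an element that vanishes on a Zariski dense subset is zero.
\item\label{center:2} There are arbitrarily small compact open subgroups $K<G$ with
the following properties.
\begin{enumerate}
\item The center of $\cH(G,K)$ is Noetherian, and $\cH(G,K)$ is a finitely generated
module over it.
\item Every central element of $\cH(G,K)$ has the form $z\cdot1_K$, where
$z\in\fz(G)$ acts by zero on all $\pi\in\Irr(G)$ with $\pi^K=0$.
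\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Uniformity in Jacquet's lemma -- proof of Theorem \ref{thm:unif}}
\label{sec:unif}

We keep $U$, $\psi$, $U_n$ and $e_n$ as in \S\ref{sec:prel}.

\subsection{Sketch of the proof}
On a finite dimensional space of negligible vectors, one operator $e_n$ kills
everything. By Theorem \ref{thm:embed}, the only remaining difficulty is the
dependence of $I_P(\rho,\chi)$ on $\chi$. In \S\ref{ssec:strat} we cut $G$ into
finitely many $P\times U$-stable strata, on each of which $\chi$ can be removed by
multiplying by a $U$-invariant function. In \S\ref{ssec:ind} we apply the finite
dimensional observation to one stratum after another.

\subsection{A stratification of $G$}\label{ssec:strat}

\begin{proposition}\label{prop:strat}
Let $P<G$ be a parabolic subgroup. There are closed subsets
$\emptyset=G_0\subset G_1\subset\dots\subset G_t=G$ with $PG_kU=G_k$, and a map
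$h:G\to\Lambda$, such that
\begin{enumerate}
\item $h(pgu)=\bar p\,h(g)$ for all $p\in P$, $g\in G$ and $u\in U$;
\item the restriction of $h$ to each $G_k\smallsetminus G_{k-1}$ is locally constant.
\end{enumerate}
\end{proposition}

The model is the case where $U$ is the unipotent radical of a minimal parabolic
subgroup contained in $P$. There one can take the Bruhat cells $PwU$ as strata and
put $h(pwu)=\bar p$. For general $U$ we use a lemma from linear algebra.

\begin{lemma}\label{lem:flag}
Let $U$ act linearly and continuously on a finite dimensional $F$-vector space $E$.
There are $U$-stable subspaces $0=E_0\subset\dots\subset E_s=E$ and $U$-invariant
locally constant functions $\nu_j:E_j\smallsetminus E_{j-1}\to\R_{>0}$ such that
$\nu_j(\lambda x)=|\lambda|\nu_j(x)$ for $\lambda\in F^\times$.
\end{lemma}

\begin{proof}
We may assume that $E\neq0$. Let $\|\cdot\|$ be the maximum norm in a basis $(b_i)$,
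and put
$$c_n:=\max_i\max_{u\in U_n}\|ub_i\|,\qquad
\nu(x):=\limsup_{n\to\infty}\ c_n^{-1}\max_{u\in U_n}\|ux\|.$$
Then $\nu$ is an ultrametric seminorm with $\nu\le\|\cdot\|$, so it is locally
constant outside its kernel. It is $U$-invariant, because each $u\in U$ lies in $U_n$
for all large $n$. It is nonzero, because $\max_i\nu(b_i)=1$. Thus $\ker\nu$ is a
proper $U$-stable subspace, and we conclude by induction on $\dim E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strat}]
Choose an algebraic representation $E$ of $\bfG$ over $F$ and nonzero vectors
$x_1,\dots,x_r\in E$ with $p^{-1}x_i=\alpha_i(p)x_i$ for $p\in\bfP$, such that the
$\alpha_i$ span $X^*_F(\bfM)\otimes\Q$. Here $X^*_F$ denotes the group of
$F$-rational characters. For instance, take a basis of $X_F^*(\bfG)$, viewed as one
dimensional representations. Add, for each maximal proper parabolic $F$-subgroup
$\bfQ\supset\bfP$, the line $\bigwedge^{\rm top}\Lie R_u(\bfQ)$ in the exterior
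algebra of $\Lie\bfG$. On this line $\bfP$ acts by a nonzero multiple of the
fundamental weight attached to $\bfQ$, so the characters obtained do span.

The map $\bar p\mapsto(|\alpha_i(p)|)_i$ now embeds $\Lambda$ in the group
$\R_{>0}^r$. By choosing coset representatives, fix a $\Lambda$-equivariant map of
sets $\sigma:\R_{>0}^r\to\Lambda$.

Apply Lemma \ref{lem:flag} to $E$. For $g\in G$, let $j_i(g)$ be the least $j$ with
$g^{-1}x_i\in E_j$, and define
$$G_k:=\Big\{g\in G\ \Big|\ \sum_i j_i(g)<k\Big\},\qquad
h(g):=\sigma\Big(\big(\nu_{j_i(g)}(g^{-1}x_i)\big)_{i=1}^r\Big).$$
Clearly $G_0=\emptyset$, and $G_k=G$ for large $k$. The identity
$(pgu)^{-1}x_i=\alpha_i(p)\,u^{-1}g^{-1}x_i$ gives $PG_kU=G_k$ and (1). The subspaces
$E_j$ are closed, so each $j_i$ is lower semicontinuous, and hence $G_k$ is closed.
On $G_k\smallsetminus G_{k-1}$ the sum of the $j_i$ is constant, so by semicontinuity
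each $j_i$ is locally constant there. Since the $\nu_j$ are locally constant, (2)
follows.
\end{proof}

\subsection{Induced representations and the proof of Theorem \ref{thm:unif}}
\label{ssec:ind}

\begin{proposition}\label{prop:ind}
Let $P<G$ be a parabolic subgroup, $\rho$ an admissible representation of its Levi
quotient, and $K<G$ a compact open subgroup. There is an $n$ such that $e_n\phi=0$
for every $\chi$ and every negligible $\phi\in I_P(\rho,\chi)^K$.
\end{proposition}

\begin{proof}
Below, $(\chi,\phi)$ runs over all pairs in which $\phi\in I_P(\rho,\chi)^K$ is
negligible. Take $G_k$ and $h$ from Proposition \ref{prop:strat}. We show by
induction on $k$ that there is an $n$ for which all the functions $e_n\phi$ vanish on
$G_k$. The case $k=0$ is empty, and the case $k=t$ is the proposition.

Suppose that $n$ works for $G_{k-1}$, and put $Y:=G_k\smallsetminus G_{k-1}$. To each
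pair $(\chi,\phi)$ attach the function
$$\eta_{\chi,\phi}:Y\to V_\rho,\qquad
\eta_{\chi,\phi}(g):=\chi(h(g))^{-1}(e_n\phi)(g).$$

\smallskip
\emph{Step 1: the functions $\eta_{\chi,\phi}$ span a finite dimensional space.}

The group $K':=\bigcap_{u\in U_n}uKu^{-1}$ is compact and open, and it fixes every
$e_n\phi$. Hence every $e_n\phi$ vanishes on the open set $G_{k-1}K'$. The set
$C:=G_k\smallsetminus G_{k-1}K'$ is closed in $G$, left $P$-stable, and contained in
$Y$. As $P\backslash G$ is compact, $C=PC'$ for some compact $C'\subset C$. As $h$ is
locally constant on $Y$, we can write $C'$ as a finite union of sets $C_j$, each
lying in one fiber of $h$ and in one coset $g_jK'$. None of these choices depends on
$(\chi,\phi)$. Each $\eta=\eta_{\chi,\phi}$ has the following properties:
\begin{itemize}
\item $\eta(pg)=\rho(p)\eta(g)$ for $p\in P$ and $g\in Y$;
\item $\eta$ vanishes outside $C=\bigcup_jPC_j$;
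\item $\eta$ is constant on $C_j$, and its value there is fixed by
$\rho(P\cap g_jK'g_j^{-1})$.
\end{itemize}
For the last one, note that this value is a multiple of $(e_n\phi)(g_j)$, and that
$\bar p=1$ for $p$ in the compact group $P\cap g_jK'g_j^{-1}$. Since $\rho$ is
admissible, the functions with these three properties form a finite dimensional
space.

\smallskip
\emph{Step 2: one average kills all of them.}

For $m\ge n$ and $g\in Y$, the identities $h(gu)=h(g)$ and $e_me_n=e_m$ give
\begin{equation}\label{eq:avg}
\int_{U_m}\psi(u)^{-1}\eta_{\chi,\phi}(gu)\,du=\chi(h(g))^{-1}(e_m\phi)(g).
\end{equation}
By Step 1, finitely many of the $\eta_{\chi,\phi}$ span all the others. Choose
$m\ge n$ such that $e_m$ kills the corresponding finitely many negligible vectors
$\phi$. The left side of \eqref{eq:avg} is a linear operator, independent of $\chi$,
applied to $\eta_{\chi,\phi}$. It therefore vanishes for all pairs $(\chi,\phi)$, so
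every $e_m\phi$ vanishes on $Y$. Also $e_m\phi=e_m(e_n\phi)$ vanishes on $G_{k-1}$,
because $G_{k-1}$ is $U$-stable. Thus $m$ works for $G_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Choose $n$ so that Proposition \ref{prop:ind} holds for each of the finitely many
pairs $(P,\rho)$ in Theorem \ref{thm:embed}, and put $U_K:=U_n$. Let $v\in\pi^K$ be a
nonzero vector on which $(\pi^*)^{U,\psi}$ vanishes. By Lemma \ref{lem:jac}, some
$e_m$ kills $v$. The same is then true of the image of $v$ under an embedding
$\pi\hookrightarrow I_P(\rho,\chi)$ given by Theorem \ref{thm:embed}. Hence $e_nv=0$.
\end{proof}

\section{Rich collections separate the Hecke algebra -- proof of Theorem
\ref{thm:sep}}\label{sec:sep}

Richness is a condition on central elements, so we need a way to produce them. Recall
that a ring is \emph{semiprime} if it has no nonzero nilpotent two-sided ideal.

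\begin{lemma}[cf. \cite{Row73}]\label{lem:ring}
Let $A$ be a semiprime unital ring which is a finitely generated module over its
center $Z$, and assume that $Z$ is Noetherian. Then every nonzero two-sided ideal
$J\subset A$ contains a nonzero element of $Z$.
\end{lemma}

\begin{proof}
Let $\fp$ be a minimal prime in the support of the $Z$-module $J$. Then $J_\fp$ is a
nonzero ideal of finite length in $A_\fp$. The ring $A_\fp$ is semiprime. Indeed, if
$\fn\subset A$ is an ideal with $\fn_\fp^k=0$, then $s\fn^k=0$ for some $s\notin\fp$,
so $s\fn=0$ and $\fn_\fp=0$.

Let $\fr$ be the Jacobson radical of $A_\fp$. A power of $\fr$ kills $J_\fp$, so
$J_\fp\cap\fr$ is nilpotent, and hence zero. Thus $J_\fp$ maps isomorphically onto an
ideal of the semisimple ring $A_\fp/\fr$. In particular $J_\fp$ has an identity
element $\varepsilon\ne0$, and $b\varepsilon=\varepsilon b\varepsilon=\varepsilon b$
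for all $b\in A_\fp$. Write $\varepsilon=x/s$ with $x\in J$ and $s\notin\fp$. For a
suitable $s'\notin\fp$, the element $s'x$ commutes with a finite set of generators of
$A$ over $Z$. It is the required element of $J\cap Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Choose $K$ as in Theorem \ref{thm:center}\eqref{center:2} with $f\in A:=\cH(G,K)$.
The algebra $A$ has the involution $a^*:=\overline{\check a}$, and $a^**a\ne0$ for
$a\ne0$. So a nonzero ideal contains a nonzero self-adjoint element, and the repeated
squares of such an element are nonzero. Thus $A$ is semiprime.

Let $J\subset A$ be the ideal of elements killed by all $\pi\in\Pi$. Write a central
element of $J$ as $z\cdot1_K$, with $z$ as in Theorem
\ref{thm:center}\eqref{center:2}. Then $z$ acts by zero on every $\pi\in\Pi$: if
$\pi^K\neq0$ this is because $z\cdot1_K\in J$, and otherwise it holds by the choice
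of $z$. Since $\Pi$ is rich, $z=0$ by Theorem \ref{thm:center}\eqref{center:1}. Lemma
\ref{lem:ring} now gives $J=0$, and so $f=0$.
\end{proof}

\section{Density of spherical characters -- proof of Theorem \ref{thm:dens}}
\label{sec:dens}

For $\pi\in\Irr(G)$, the space $\pi\otimes\tilde\pi$ is an irreducible representation
of $G\times G$. We regard $v\otimes\tilde v$ as the operator $x\mapsto\tilde v(x)v$
on $\pi$. Since $\pi$ is admissible, we get a map
$$t_\pi:\cH(G)\to\pi\otimes\tilde\pi,\qquad t_\pi(f):=\pi(\check f).$$
It is $G\times G$-equivariant, and $\xi^\pi_{l,l'}(f)=(l\otimes l')(t_\pi(f))$.

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Let $f\in\cH(G)$ be annihilated by all the spherical characters in the theorem. By
the definition of the weak topology, it suffices to show that $\xi(f)=0$ for every
$\xi\in C^{-\infty}(G)^{U\times U',\psi\times\psi'}$.

Choose a compact open subgroup $K<G$ such that $K\times K$ fixes $f$. Apply Theorem
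\ref{thm:unif} to the group $G\times G$, the subgroup $U\times U'$, the character
$\psi\times\psi'$ and the level $K\times K$. Let $e$ be the normalized
$(\psi\times\psi')^{-1}$-weighted average over the resulting compact subgroup of
$U\times U'$.

Let $\pi\in\Pi$. The products $l\otimes l'$, with $l\in(\pi^*)^{U,\psi}$ and
$l'\in(\tilde\pi^*)^{U',\psi'}$, separate the points of
$$\pi_{U,\psi}\otimes\tilde\pi_{U',\psi'}
=(\pi\otimes\tilde\pi)_{U\times U',\psi\times\psi'} .$$
They all vanish on $t_\pi(f)$, so this $K\times K$-fixed vector is negligible. By the
choice of $e$,
$$t_\pi(ef)=e\,t_\pi(f)=0 .$$
This holds for all $\pi\in\Pi$. Theorem \ref{thm:sep}, applied to $(ef)^\vee$, gives
$ef=0$. Finally $\xi(f)=\xi(ef)=0$, because $\xi$ is equivariant.
\end{proof}

\end{document}
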